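# A short proof of the q-AGT–W relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neguţ proved that the Ext operator on the equivariant K-theory of the moduli spaces of rank $r$ framed sheaves on $\mathbb P^2$ is, up to an explicit exponential, a vertex operator for the deformed $W$-algebra. We deduce this theorem, and its later sharp form, from the residue theorem in one variable. The proof adds or removes only one box of a Young diagram at a time.

## 1. Introduction

Let $K$ and $K'$ be the localized equivariant K-groups of the moduli spaces of rank $r$ framed sheaves, with framing parameters $u_1,\dots,u_r$ and $u_1',\dots,u_r'$. The currents $W_k(y)$ of the deformed $W$-algebra act on both. Let $A_m(x)$ be the Ext operator from $K'$ to $K$, and let $\Phi_m(x)$ be its product with an explicit exponential of Heisenberg operators. These objects are defined in §2. Put

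$$q=q_1q_2,\qquad u=u_1\cdots u_r,\qquad u'=u'_1\cdots u'_r,\qquad t=\frac mq,\qquad \gamma=\frac{m^ru}{q^ru'}.$$

**Theorem A** (Neguţ [N1, Theorem 1.1]). *For all $r,k\ge1$,*

$$\Big(\Phi_m(x)W_k(y)-m^kW_k(y)\Phi_m(x)\Big)\prod_{i=1}^k\Big(1-\frac{m^rux}{q^{r-i}u'y}\Big)=0.\tag{1}$$

Only the last factor of the product is needed.

**Theorem B** (Neguţ [N2], in the normalization of [N1]). *For all $r,k\ge1$,*

$$\Big(1-\frac{\gamma x}{y}\Big)A_m(x)W_k(y)=t^k\Big(1-\frac{q^k\gamma x}{y}\Big)W_k(y)A_m(x),\tag{2}$$

$$\Big(\Phi_m(x)W_k(y)-m^kW_k(y)\Phi_m(x)\Big)\Big(1-\frac{q^k\gamma x}{y}\Big)=0.\tag{3}$$

### Previous proofs

The Ext operator in rank one was computed by Carlsson, Nekrasov and Okounkov [CNO]. In arbitrary rank I know of three proofs.

* In [N1], the $n$-th mode of $W_1$ is realized by a virtual correspondence of $|n|$-step flags of sheaves. Its commutator with $A_m$ is computed by $|n|$-fold contour integrals. The higher currents are then reached through $W$-algebra relations established in the shuffle algebra.
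* In [N2], flag correspondences and iterated integrals are applied to a triangular factorization of all the $W_k$. This gives Theorem B, and also covers a class of projective surfaces.
* Fukuda, Ohkubo and Shiraishi [FOS] prove the Fock space counterpart of (2), conjectured in [AFHKSY]. They use screened vertex operators, asymptotic Macdonald functions and the Kajihara–Noumi transformation.

The commutation of $A_m$ with the operators that add or remove *one* box is elementary. It was worked out by Kanno, Matsuo and Zhang [KMZ] in cohomology, and by Bourgine, Fukuda, Matsuo, Zhang and Zhu [BFMZZ] in K-theory; see also [N3]. We reprove it as Lemma 2.

### What is new

The theorems are Neguţ's. What is new is that **three one-box identities imply Theorem A, and a fourth gives Theorem B.** This rests on two observations.

1. The Ext operator is an eigenvector for commutation with the two degree-one Heisenberg operators, and these operators shift the modes of $W_1$. So a single mode of the relation for $W_1$ implies all the others. This replaces the flag correspondences and the multiple integrals.
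2. Written as fused products of $W_1$, as in [FHSSY, AFHKSY], the currents $W_k$ are specializations of antisymmetric Laurent polynomials. This gives (1) at once. It also reduces (2), for every $k$, to a single mode of the case $k=2$.

Section 3 proves Theorem A and §4 proves Theorem B. We use no lemma of [N1] or [N2]. The standard relations among the operators on $K$ are listed in Proposition 1, and Appendix A proves them from the definitions. Appendix B checks that our currents are those of [N1]. The other theorems of [N1], on the triangular factorization and the Verma module, are neither used nor reproved.

## 2. Definitions

We work over $\mathbb F=\mathbb Q(q_1,q_2,m,u_1,\dots,u_r,u_1',\dots,u_r')$. Put

$$\beta_n=(1-q_1^n)(1-q_2^n),\qquad\beta=\beta_1,\qquad\kappa=\frac{\beta}{1-q},$$

$$\zeta(z)=\frac{(1-q_1z)(1-q_2z)}{(1-z)(1-qz)}=1+\frac{\kappa}{1-z}-\frac{\kappa}{1-qz}=\zeta\Big(\frac1{qz}\Big).\tag{4}$$

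We write $[z^n]$ for the coefficient of $z^n$, and $\delta(z)=\sum_{n\in\mathbb Z}z^n$. Residues are taken with respect to $dz/z$. Thus the sum of the residues of a rational function at its finite nonzero poles equals its constant term at $\infty$ minus its constant term at $0$.

### 2.1. Fixed points

The space $K$ has a basis of fixed points $|\lambda\rangle$, indexed by $r$-tuples of Young diagrams. It is graded by the number of boxes $|\lambda|$. We identify the box $(i,j)$, $i,j\geq 0$, of the $a$-th diagram with its weight $\chi=u_aq_1^iq_2^j$. Let $\operatorname{Add}\lambda$ and $\operatorname{Rem}\lambda$ be the sets of addable and removable boxes. Put $\tau(z)=\prod_a(1-z/u_a)$ and

$$T_\lambda(z)=\tau(z)\prod_{\chi\in\lambda}\zeta(\chi/z)=\frac{\prod_{\chi\in\operatorname{Add}\lambda}(1-z/\chi)}{\prod_{\chi\in\operatorname{Rem}\lambda}(1-z/(q\chi))}.\tag{5}$$

The second equality is the multiplicative form of

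$$\sum_a u_a-\beta\sum_{\chi\in\lambda}\chi=\sum_{\chi\in\operatorname{Add}\lambda}\chi-q\sum_{\chi\in\operatorname{Rem}\lambda}\chi,$$

which follows by telescoping along rows. For $\chi\in\operatorname{Add}\mu$, the values $T_{\mu+\chi}(\chi)$ and $T_\mu(q\chi)$ are finite and nonzero by (5). Since $T_{\mu+\chi}(z)=T_\mu(z)\zeta(\chi/z)$, formula (4) gives

$$\operatorname*{res}_{z=\chi}\frac1{T_\mu(z)}=\frac{\kappa}{T_{\mu+\chi}(\chi)},\qquad\operatorname*{res}_{z=q\chi}T_{\mu+\chi}(z)=-\kappa\,T_\mu(q\chi).\tag{6}$$

Primed functions refer to $K'$. Corresponding operators on $K$ and $K'$ have the same name.

### 2.2. The currents

The one-box operators $e_d,f_d$, for $d\geq 0$, have the nonzero entries

$$\langle\mu+\chi|e_d|\mu\rangle=\kappa\chi^d\,T_\mu(q\chi),\qquad\langle\mu|f_d|\mu+\chi\rangle=\frac{q^{1-r}\kappa\chi^d}{T_{\mu+\chi}(\chi)}.\tag{7}$$

Let $E(z)=1-E_1z^{-1}+E_2z^{-2}-\cdots$ be the diagonal operator whose eigenvalue on $|\lambda\rangle$ is the expansion at $\infty$ of $u(-z)^{-r}T_\lambda(z)$. Define the first current $W(y)=\sum_{n\in\mathbb Z}w_ny^{-n}$ by

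$$w_0=E_1,\qquad w_{n+1}=\beta^{-1}[w_n,f_0],\qquad w_{-n-1}=-\beta^{-1}[w_{-n},e_0]\qquad(n\ge0).$$

The mode $w_n$ has degree $-n$. Adding a box $\chi$ changes the eigenvalue of $E_1$ by $-\beta\chi$, so

$$w_1=f_1,\qquad w_{-1}=e_1,\qquad[w_0,w_{-1}]=-\beta e_2.\tag{8}$$

The following relations are standard consequences of the action of the elliptic Hall algebra on $K$ [BS, FT, SV, N3]. A direct proof is in Appendix A.

**Proposition 1.**

(a) *The operator $[f_0,e_0]$ is a scalar. For $i+j>0$, we have $[f_i,e_j]=\kappa q\,[z^{-i-j}]\,E(qz)E(z)^{-1}$.*

(b) *For all $n\in\mathbb Z$, we have $[w_n,f_0]=\beta w_{n+1}$ and $[w_n,e_0]=-\beta w_{n-1}$.*

(c) *For each $n\ne0$ there is a unique operator $b_n$ of degree $-n$ with $[W(y),b_n]=y^nW(y)$.*

(d) *Let $G(x,y)=(x-q_1y)(x-q_2y)(x-y/q)$. Then $G(x,y)W(x)W(y)$ is antisymmetric in $x$ and $y$.*

By (d), the series

$$\mathcal W(y_1,\dots,y_k)=\prod_{i<j}G(y_i,y_j)\cdot W(y_1)\cdots W(y_k)\tag{9}$$

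is antisymmetric. Each entry $\langle\lambda|\mathcal W|\mu\rangle$ is homogeneous, and its exponents of $y_k$ are at least $-|\mu|$. By antisymmetry the same bound holds for every variable, so the entry is a Laurent polynomial. Since $G(1,q^{-s})\neq0$ for $s>0$, we can define the higher currents by

$$W_k(y)=\sum_{n\in\mathbb Z}W_{n,k}\,y^{-n}=\frac{\mathcal W(y_1,\dots,y_k)}{\prod_{i<j}G(y_i,y_j)}\bigg|_{y_i=yq^{1-i}}.\tag{10}$$

In short, $W_k(y)=W(y)W(y/q)\cdots W(y/q^{k-1})$.

### 2.3. The Ext operator

The Ext operator is the correspondence given by the normalized Euler class of the bundle $m\otimes\operatorname{Ext}^1(\mathcal F',\mathcal F(-\infty))$. In the fixed point basis this definition reads [N1, §4.3]

$$\langle\lambda|A|\mu\rangle=\frac{N_{\lambda\mu}}{D'_\mu},\qquad N_{\lambda\mu}=\prod_{\chi\in\lambda}\tau'(m\chi)\prod_{\eta\in\mu}\tau(\eta/t)\prod_{\chi\in\lambda,\ \eta\in\mu}\zeta\Big(\frac{\eta}{m\chi}\Big).\tag{11}$$

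Here the boxes of $\mu$ carry primed weights. The normalized Euler class $D_\lambda$ of the tangent space is obtained from $N_{\lambda\lambda}$ by setting $u_a'=u_a$ and then letting $m\to1$. (The normalizing scalar in [N1, Definition 4.2] is printed with $u_i$ in place of $u_i'$. Formula (11) is the one used there.)

Directly from (4), (5) and (11),

$$\frac{N_{\lambda+\chi,\mu}}{N_{\lambda\mu}}=T'_\mu(m\chi),\qquad\frac{N_{\lambda,\mu+\chi}}{N_{\lambda\mu}}=T_\lambda(\chi/t),\qquad\frac{D_{\mu+\chi}}{D_\mu}=T_{\mu+\chi}(\chi)\,T_\mu(q\chi).\tag{12}$$

The third formula follows from the first two, and shows that $D_\mu$ is finite and nonzero.

The Heisenberg operators of [N1] are $p_n=q^{n(r-1)}\beta_nb_n$ for $n>0$. The vertex operator is $\Phi=AZ$, where

$$Z=\exp\Big(-\sum_{n\ge1}\frac{p_n}{n}\Big(\frac{u'}{m^ru}\Big)^n\frac{1-q^n}{\beta_n}\Big)=\exp\Big(-\sum_{n\ge1}\frac{1-q^n}{n(q\gamma)^n}\,b_n\Big).\tag{13}$$

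The operators $A$ and $\Phi$ take values in the degree completion of $K$. All identities are meant entry by entry and coefficient by coefficient.

Finally, let $L|\lambda\rangle=|\lambda|\cdot|\lambda\rangle$. Then $A_m(x)=x^LAx^{-L}$ and $\Phi_m(x)=x^L\Phi x^{-L}$. Since $x^LW_k(y)x^{-L}=W_k(xy)$, it suffices to prove both theorems for $x=1$.

## 3. Proof of Theorem A

### Step 1. One box

**Lemma 2.** *For $d\ge0$,*

$$Ae_d-m^de_dA=\gamma^{-1}[z^{-d}]\,E(z/t)\,A\,E(z)^{-1}-\delta_{d,0}A,\tag{14}$$

$$f_0A-Af_0=q^{1-r}(q^r\gamma-1)A.\tag{15}$$

*Proof.* Take the $(\lambda,\mu)$ entry of the left side of (14) and divide by $\langle\lambda|A|\mu\rangle$. By (7) and (12), the result is

$$\sum_{\chi\in\operatorname{Add}\mu}\frac{\kappa\chi^d\,T_\lambda(\chi/t)}{T'_{\mu+\chi}(\chi)}-\sum_{\chi\in\operatorname{Rem}\lambda}\frac{\kappa(m\chi)^d\,T_{\lambda-\chi}(q\chi)}{T'_\mu(m\chi)}.$$

By (5) and (6), this is the sum of the residues of $z^dT_\lambda(z/t)/T'_\mu(z)$ at all its finite nonzero poles. These are $z=\chi$ in the first sum and $z=m\chi$ in the second. At $0$ this function equals $\delta_{d,0}$. At $\infty$ it expands as

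$$\gamma^{-1}z^d\,\langle\lambda|E(z/t)|\lambda\rangle\,\langle\mu|E(z)^{-1}|\mu\rangle .$$

This proves (14). In the same way, the left side of (15) gives $q^{1-r}$ times

$$\sum_{\chi\in\operatorname{Add}\lambda}\frac{\kappa\,T'_\mu(m\chi)}{T_{\lambda+\chi}(\chi)}-\sum_{\chi\in\operatorname{Rem}\mu}\frac{\kappa\,T'_{\mu-\chi}(q\chi)}{T_\lambda(\chi/t)}.$$

This is the sum of the residues of $T'_\mu(mz)/T_\lambda(z)$, a function equal to $q^r\gamma$ at $\infty$ and to $1$ at $0$. ∎

### Step 2. One mode implies all modes

**Proposition 3.** *We have*

$$(1-\gamma/y)\,AW(y)=t\,(1-q\gamma/y)\,W(y)A.\tag{16}$$

*Proof.* We must show that

$$R_n=A(w_n-\gamma w_{n-1})-t(w_n-q\gamma w_{n-1})A$$

vanishes for every $n$. The case $d=1$ of (14) reads

$$Aw_{-1}-mw_{-1}A=\gamma^{-1}(Aw_0-tw_0A),$$

which says that $R_0=0$. By (15) and the case $d=0$ of (14), there are scalars $c,c'$ with $[A,f_0]=cA$ and $[A,e_0]=c'A$. The Leibniz rule and Proposition 1(b) give

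$$[R_n,f_0]=cR_n+\beta R_{n+1},\qquad[R_n,e_0]=c'R_n-\beta R_{n-1}.$$

So $R_n=0$ implies $R_{n+1}=R_{n-1}=0$. ∎

### Step 3. Fusion

**Lemma 4.** *Let $X$ be a matrix and let $\varphi,\psi$ be Laurent polynomials such that $\varphi(y)XW(y)=\psi(y)W(y)X$. Then*

$$\prod_{i=1}^k\varphi(yq^{1-i})\cdot XW_k(y)=\prod_{i=1}^k\psi(yq^{1-i})\cdot W_k(y)X.$$

*Proof.* Moving $X$ through the $k$ factors of (9) gives

$$\prod_i\varphi(y_i)\cdot X\,\mathcal W(y_1,\dots,y_k)=\prod_i\psi(y_i)\cdot\mathcal W(y_1,\dots,y_k)\,X.\tag{17}$$

In an entry of $X\mathcal W$ or $\mathcal WX$, the part of a given total degree involves intermediate diagrams of only one size, so it is a Laurent polynomial. We may therefore substitute $y_i=yq^{1-i}$ in (17), degree by degree. ∎

*Proof of Theorem A.* By (13) and Proposition 1(c),

$$ZW(y)=\exp\Big(\sum_{n\ge1}\frac{(1-q^n)y^n}{n(q\gamma)^n}\Big)W(y)Z=\frac{1-y/\gamma}{1-y/(q\gamma)}\,W(y)Z.$$

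Hence

$$(1-q\gamma/y)\,ZW(y)=q\,(1-\gamma/y)\,W(y)Z.\tag{18}$$

Combining (16) and (18), we get

$$(1-q\gamma/y)\,\Phi W(y)=m\,(1-q\gamma/y)\,W(y)\Phi.$$

Apply Lemma 4 to $X=\Phi$. Since $q^i\gamma=m^ru/(q^{r-i}u')$, the result is (1). ∎

## 4. Proof of Theorem B

Put $\pi_k(y)=\prod_{i=1}^{k-1}(1-q^i\gamma/y)$. Applied to (16) and (18), Lemma 4 gives

$$\pi_k(y)\,(1-\gamma/y)\,AW_k(y)=\pi_k(y)\,t^k(1-q^k\gamma/y)\,W_k(y)A,\tag{19}$$

$$\pi_k(y)\,(1-q^k\gamma/y)\,ZW_k(y)=\pi_k(y)\,q^k(1-\gamma/y)\,W_k(y)Z.\tag{20}$$

The entries of $ZW_k(y)$ and $W_k(y)Z$ lie in the field $\mathbb F((y))$, so $\pi_k$ cancels from (20). Therefore (2) implies (3).

It remains to cancel $\pi_k$ from (19). This needs an argument, because the entries of $AW_k(y)$ lie in $\mathbb F((y))$ while those of $W_k(y)A$ lie in $\mathbb F((y^{-1}))$.

### Step 1. Reduction to $k=2$

Assume (2) for $k=2$, and let $k\geq2$. By (17), we may set

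$$M_k(y_1,\dots,y_k)=\prod_i(1-\gamma/y_i)\cdot A\mathcal W=t^k\prod_i(1-q\gamma/y_i)\cdot\mathcal WA.$$

In any entry, the total degrees are bounded below by the first expression and above by the second. So the entries of $M_k$ are antisymmetric Laurent polynomials.

Likewise, (2) for $k=2$ shows that $(1-\gamma/y)AW_2(y)$ has Laurent polynomial entries. Since

$$M_2(y,y/q)=G(y,y/q)\,(1-q\gamma/y)\cdot(1-\gamma/y)AW_2(y),$$

we get $M_2(q\gamma,\gamma)=0$.

Now $M_k$ is a Laurent polynomial times $M_2(y_1,y_2)W(y_3)\cdots W(y_k)$. In an entry of $M_k$, the coefficient of any monomial in $y_3,\dots,y_k$ is therefore a finite $\mathbb F[y_1^{\pm1},y_2^{\pm1}]$-linear combination of entries of $M_2$. Hence $M_k(q\gamma,\gamma,y_3,\dots,y_k)=0$. By antisymmetry, $M_k$ vanishes whenever two of its arguments are $q\gamma$ and $\gamma$.

For $y_j=yq^{1-j}$, this happens at each zero $y=q^i\gamma$ of $\pi_k$, where $y_i=q\gamma$ and $y_{i+1}=\gamma$. So in each entry, both sides of (19) equal $\pi_k(y)\ell(y)$ for one Laurent polynomial $\ell$. Cancel $\pi_k$ in $\mathbb F((y))$ on the left and in $\mathbb F((y^{-1}))$ on the right. Both sides of (2) then equal $\ell$.

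### Step 2. Two modes of $W_2$

We claim that

$$W_{-1,2}=-e_2+\sum_{d\ge0}q^dw_{-d-1}w_d,\qquad W_{0,2}=E_2+\sum_{d\ge1}q^dw_{-d}w_d.\tag{21}$$

Entry by entry, $\zeta(y/x)W(x)W(y)$ is the expansion in $y/x$ of

$$\frac{\mathcal W(x,y)}{(x-y)(x-qy)(x-y/q)}.$$

This function is symmetric and has no pole at $x=y$. By (4) and (10), its polar part at $y=x/q$ is $-\kappa W_2(x)/(1-qy/x)$. Its polar part at $x=y/q$ follows by symmetry. Subtracting its expansion in $x/y$ from its expansion in $y/x$ gives

$$\zeta(y/x)W(x)W(y)-\zeta(x/y)W(y)W(x)=\kappa\big(\delta(qx/y)W_2(y)-\delta(qy/x)W_2(x)\big).$$

Insert $\zeta(z)=1+\kappa\sum_{n\ge1}(1-q^n)z^n$. The coefficients of $x^0y^1$ and of $x^{-1}y^1$ are

$$[w_0,w_{-1}]+\beta\sum_{d\ge0}q^dw_{-d-1}w_d=\beta W_{-1,2},$$

$$[w_1,w_{-1}]+\beta w_0^2+\beta(1+q^{-1})\sum_{d\ge1}q^dw_{-d}w_d=\beta(1+q^{-1})W_{0,2}.$$

Now (21) follows from (8) and from the case $i=j=1$ of Proposition 1(a), which reads

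$$[w_1,w_{-1}]=\beta\big((1+q^{-1})E_2-w_0^2\big).\tag{22}$$

### Step 3. The case $k=2$

Let $\sum_nS_ny^{-n}$ be the difference of the two sides of (2) for $k=2$. By (19), $S_n=q\gamma S_{n-1}$ for all $n$. So it suffices to show the vanishing of

$$S_0=A(W_{0,2}-\gamma W_{-1,2})-t^2(W_{0,2}-q^2\gamma W_{-1,2})A.$$

By (21),

$$\begin{aligned}W_{0,2}-\gamma W_{-1,2}&=E_2-w_0^2+\gamma e_2+\sum_{d\ge0}q^d(w_{-d}-\gamma w_{-d-1})w_d,\\ W_{0,2}-q^2\gamma W_{-1,2}&=E_2+q^2\gamma e_2+\sum_{d\ge1}q^dw_{-d}(w_d-q\gamma w_{d-1}).\end{aligned}$$

Apply Proposition 3 twice. In each entry all the following sums are finite:

$$\begin{aligned}A\sum_{d\ge0}q^d(w_{-d}-\gamma w_{-d-1})w_d&=t\sum_{d\ge0}q^d(w_{-d}-q\gamma w_{-d-1})Aw_d\\&=tw_0Aw_0+t\sum_{d\ge1}q^dw_{-d}A(w_d-\gamma w_{d-1})\\&=tw_0Aw_0+t^2\sum_{d\ge1}q^dw_{-d}(w_d-q\gamma w_{d-1})A.\end{aligned}$$

So the two sums in $S_0$ cancel, leaving

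$$S_0=\gamma(Ae_2-m^2e_2A)-\big(A(E_1^2-E_2)-tE_1AE_1+t^2E_2A\big).$$

The last bracket is $[z^{-2}]E(z/t)AE(z)^{-1}$. Thus $S_0=0$ is exactly the case $d=2$ of (14). ∎

## Appendix A. Proof of Proposition 1

Lemma 2 uses no part of Proposition 1, and Proposition 3 uses only part (b). We may therefore use Proposition 3 to prove (c) and (d).

**(a)** An off-diagonal entry of $f_ie_j$ or $e_jf_i$ vanishes unless it has the form $\langle\mu+\chi|\cdot|\mu+\eta\rangle$ with $\chi\ne\eta$. In that case, (7) shows that the two entries have ratio $\zeta(\eta/(q\chi))/\zeta(\chi/\eta)=1$.

By (6) and (7), the diagonal entry of $[f_i,e_j]$ at $\lambda$ is $\kappa q^{1-r}$ times the sum of the residues of $z^{i+j}T_\lambda(qz)/T_\lambda(z)$ at its poles $\operatorname{Add}\lambda\cup\operatorname{Rem}\lambda$. The ratio $T_\lambda(qz)/T_\lambda(z)$ equals $1$ at $0$. At $\infty$ it expands as the eigenvalue of $q^rE(qz)E(z)^{-1}$. This gives (a).

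**(b)** The derivations $\partial_+=\beta^{-1}[\,\cdot\,,f_0]$ and $\partial_-=-\beta^{-1}[\,\cdot\,,e_0]$ commute, because $[f_0,e_0]$ is a scalar. By (a) and (8), $\partial_+\partial_-w_0=\beta^{-1}[e_1,f_0]=w_0$. Since $w_{\pm n}=\partial_\pm^nw_0$ for $n\geq0$, we get $\partial_\pm w_n=w_{n\pm1}$ for all $n$.

**(c)** The eigenvalues $\sum_a u_a-\beta\sum_{\chi\in\lambda}\chi$ of $w_0$ are distinct. So an operator of nonzero degree that commutes with $w_0$ is zero. This proves uniqueness.

For existence we specialize the Ext operator. (A related specialization is used in degree one in [BCS, Appendix D].) Set $u_a'=u_a$, so that

$$N_{\lambda\mu}=\prod_{\chi\in\lambda}T_\mu(m\chi)\prod_{\eta\in\mu}\tau(q\eta/m).$$

By (5), its order of vanishing at $m=1$ is

$$\#\{\chi\in\operatorname{Add}\mu:\chi\in\lambda\}-\#\{\chi\in\operatorname{Rem}\mu:q\chi\in\lambda\}.$$

Addable and removable boxes alternate along the rim of each diagram of $\mu$. If a removable box is counted, then so are both of its addable neighbours. Hence the order is positive unless $\lambda$ contains no addable box of $\mu$. In that case $\lambda\subseteq\mu$ and the order is zero.

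Thus $A|_{m=1}$ is defined and equals $1+\sum_{n\geq1}B_n$, with $B_n$ of degree $-n$. Put $B(s)=1+\sum_n B_ns^n$. Separating degrees in (16), where now $t=q^{-1}$ and $\gamma=q^{-r}$, gives an identity of power series in $s$:

$$B(s)W(y)B(s)^{-1}=\frac{1-q^{r-1}sy}{1-q^rsy}\,W(y).$$

Take the logarithm of the conjugation operator:

$$[\log B(s),W(y)]=\sum_{n\ge1}\frac{q^{rn}-q^{(r-1)n}}{n}\,s^ny^n\,W(y).$$

So suitable multiples of the coefficients of $\log B(s)$ are the required $b_n$ for $n>0$.

By (4) and (11), $N_{\lambda\mu}(m)=N_{\mu\lambda}(q/m)$. Hence $A|_{m=q}$ is $1$ plus terms of positive degree. The same argument, now with the factor $(1-qs/y)/(1-s/y)$, gives $b_n$ for $n<0$.

**(d)** Let $Q=G(x,y)W(x)W(y)+G(y,x)W(y)W(x)$. Let $I$ be the space of symmetric Laurent polynomials $h(x,y)$ such that $hQ$ has zero constant term. By (c), $[Q,b_n]=(x^n+y^n)Q$, so $I$ is stable under multiplication by every $x^n+y^n$. These elements generate the ring of symmetric Laurent polynomials, so $I$ is an ideal. Since $Q$ is symmetric, $Q=0$ follows once $I$ contains the unit $(xy)^{-2}$.

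With $\sigma=q+1+q^{-1}$, we have

$$G(x,y)=x^3-(\sigma-\beta)x^2y+(\sigma-\beta/q)xy^2-y^3.$$

So we need

$$[w_1,w_{-2}]=(\sigma-\beta)\,w_0w_{-1}-(\sigma-\beta/q)\,w_{-1}w_0.\tag{23}$$

Adding a box $\chi$ multiplies the eigenvalue of $E(z)$ by $1+\beta\chi/z+\beta(1+q)\chi^2/z^2+\cdots$. Hence $\partial_-E_2=w_{-1}w_0-(1+q)e_2$. Applying $\partial_-$ to (22), which is a case of (a), gives

$$[w_0,w_{-1}]+[w_1,w_{-2}]=\beta q^{-1}w_{-1}w_0-\beta w_0w_{-1}-(\sigma+1)\beta e_2.$$

By (8), $-\beta e_2=[w_0,w_{-1}]$, and (23) follows. ∎

## Appendix B. Agreement with the currents of [N1]

The operators of [N1] come from generators $P_{n,d}$ of the elliptic Hall algebra. The matrices of $P_{-1,d}$, $P_{1,d}$ and $P_{0,1}$, recalled from [N3] in [N1, §3.10], are our $e_d$, $f_d$ and $E_1$. Among the defining relations of that algebra is

$$[P_{d,1},P_{\pm n,0}]=\pm\beta_nP_{d\pm n,1}\qquad(n>0).$$

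It gives $P_{d,1}=w_d$, and then $P_{n,0}=\beta_nb_n$ by the uniqueness in Proposition 1(c). So our $W_1$, $p_n$ and $\Phi$ are those of [N1].

In [N1, §2.15], $W_k(y)$ is the shuffle product of the delta functions representing $W(y),W(y/q),\dots,W(y/q^{k-1})$. This is the fused product (10).

The identification can also be made without shuffle algebras, because the defining relations of the deformed $W$-algebra force (10). Let $V_k(x)$ be any currents on $K$ whose coefficient of $x^{-n}$ has degree $-n$, with $V_1=W$. Suppose they satisfy the defining relation between the $k$-th current and the first [N1, §1]:

$$\zeta(q^{k-1}y/x)V_k(x)W(y)-\zeta(x/y)W(y)V_k(x)=\kappa\big(\delta(qx/y)V_{k+1}(y)-\delta(q^ky/x)V_{k+1}(x)\big).$$

Assume inductively that $V_k=W_k$. The relation shows that

$$\zeta(q^{k-1}y/x)W_k(x)W(y)+\frac{\kappa V_{k+1}(x)}{1-q^ky/x}+\frac{\kappa V_{k+1}(y)}{1-qx/y},$$

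expanded in $y/x$, equals a series expanded in $x/y$. So its entries are Laurent polynomials. By (9) and (10), the entries of $W_k(x)W(y)$ are rational functions, regular at $y=xq^{-k}$, where their values are the entries of $W_{k+1}(x)$. Multiply the last display by $1-q^ky/x$ and set $y=xq^{-k}$. By (4), we obtain $-\kappa W_{k+1}(x)+\kappa V_{k+1}(x)=0$. Hence $V_k=W_k$ for all $k$.
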